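\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}

\title{Digraphs of bounded pathwidth in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an acyclic digraph of bounded pathwidth appears in every tournament of linear order, regardless of its orientation and its maximum degree. It suffices that each block has bounded pathwidth, so this extends both the linear bound of Dragani\'c et al.\ for powers of directed paths and that of H\"aggkvist and Thomason for oriented trees. The statement fails for treewidth two. We also characterize the minor-closed classes whose clique blow-ups admit a linear bound.
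\end{abstract}

\section{Introduction}

Sparse graphs have small Ramsey numbers. Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} proved a linear bound for graphs of bounded degree, and Lee \cite{Lee} extended it to graphs of bounded degeneracy, confirming a conjecture of Burr and Erd\H{o}s. The corresponding problem for tournaments is much less understood. A family of acyclic digraphs is \emph{linearly unavoidable} if, for some $C$, each $n$-vertex member is contained in every tournament with at least $Cn$ vertices. We use the same term for a class of graphs if the family of all their acyclic orientations has this property. H\"aggkvist and Thomason \cite{HT} showed that trees are linearly unavoidable, and Buci\'c, Letzter and Sudakov \cite{BLS} asked whether graphs of bounded degree are. Fox, He and Wigderson \cite{FHW} proved that they are not, which leaves the question of what kind of sparsity does suffice.

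Dragani\'c et al.\ \cite{Powers} proved that the $k$-th powers of directed paths are linearly unavoidable. Brada\v{c}, Morawski, Sudakov and Wigderson \cite{BMSW} generalized this to digraphs of bounded degree and bounded \emph{graded bandwidth}, meaning that the vertices can be placed in layers so that every edge advances by at least one and at most a bounded number of layers. Aboulker et al.\ \cite{AHL} obtained linear bounds for blow-ups of oriented trees by independent sets, and for trees with a bounded number of added vertices.

The results of \cite{Powers,BMSW} depend heavily on the orientation. Consider the ladder formed by a directed path $x_1\dots x_ny_n\dots y_1$ and the edges $x_iy_i$. Its underlying graph lies in the square of a path, yet its graded bandwidth is $2n-1$. We show that no assumption on the orientation or on the degrees is needed. Here the pathwidth and the blocks of a digraph are those of its underlying graph.

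\begin{thm}\label{thm:main}
For every $k$ there is a $C$ such that the following holds. If $H$ is an $n$-vertex acyclic digraph in which every block has pathwidth at most $k$, then every tournament with at least $Cn$ vertices contains $H$.
\end{thm}

In particular, all acyclic orientations of the $k$-th power of a path or a cycle are linearly unavoidable. The proof gives more (see Theorem \ref{thm:closure}). For instance, we may add a bounded number of vertices with arbitrary neighbourhoods, as long as the digraph remains acyclic.

To prove Theorem \ref{thm:main}, we cut $H$ at small separators, chosen so that consecutive ones do not interleave in a topological ordering. A piercing theorem for unions of intervals shows that the segments in between are simpler than $H$. The segments are then embedded by induction along several chains of regular pairs, each moving through its own median ordering, and a maximal inequality keeps these chains compatible with each other. We use the regularity lemma, so $C$ is very large, and we make no progress on the question from \cite{Powers} about the best constant for powers of directed paths.

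Pathwidth cannot be replaced by treewidth. Let $G\boxtimes K_t$ be the graph obtained from $G$ by replacing vertices with cliques of size $t$ and edges with complete bipartite graphs.

\begin{thm}\label{thm:lower}
For every $h\ge1$, there is a tournament on $3^h$ vertices that avoids some acyclic orientation of an outerplanar graph on $2^h+1$ vertices, and some acyclic orientation of $F\boxtimes K_3$, where $F$ is the complete binary tree on $2^h-1$ vertices.
\end{thm}

Together, these theorems give two characterizations. An \emph{apex-forest} is a graph that can be made into a forest by deleting at most one vertex.

\begin{thm}\label{thm:minor}
Let $\cG$ be a minor-closed class of graphs.
\begin{enumerate}[(a)]
\item For each $t\ge3$, the class $\{G\boxtimes K_t:G\in\cG\}$ is linearly unavoidable if and only if some forest is not in $\cG$.
\item Suppose that some apex-forest is not in $\cG$. Then $\cG$ is linearly unavoidable if and only if some outerplanar graph is not in $\cG$.
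\end{enumerate}
\end{thm}

\noindent We do not know whether the assumption about apex-forests can be removed.

In Section \ref{sec:chains} we reduce Theorem \ref{thm:main} to two closure properties, which are established in Sections \ref{sec:path} and \ref{sec:blocks}. The other two theorems are proved in Section \ref{sec:lower}.

\section{Frames and chains}\label{sec:chains}

For disjoint nonempty vertex sets $A,B$ of a tournament, let $d(A,B)$ be the proportion of pairs in $A\times B$ that are directed from $A$ to $B$. A subset $A'\subs A$ has \emph{relative size} $|A'|/|A|$. If $A$ and $B$ are disjoint or equal, we call $(A,B)$ \emph{$(\eps,\delta)$-dense} if $d(A',B')\ge\delta$ for all disjoint $A'\subs A$ and $B'\subs B$ of relative size at least $\eps$. A pair of disjoint sets is \emph{$\eps$-regular} if $|d(A',B')-d(A,B)|\le\eps$ for all such subsets, and \emph{$\eps$-complete} if $d(B,A)\le\eps^2/2$.

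We will use three immediate consequences of the definitions. An $\eps$-complete pair is $(\eps,1/2)$-dense. Being complete or dense is inherited by subsets of relative size at least $c$, with $\eps/c$ in place of $\eps$. Finally, if $(A,B)$ is an $(\eps,\delta)$-dense pair of disjoint sets and $B'\subs B$ has relative size at least $\eps$, then all but at most $\eps|A|$ vertices of $A$ have at least $\delta|B'|$ outneighbours in $B'$; the same holds for inneighbours with the roles of $A$ and $B$ exchanged.

An \emph{$(\eps,\delta)$-frame} is a sequence of disjoint sets $V_1,\dots,V_m$, some of which are declared \emph{soft}, such that
\begin{itemize}
\item $(V_i,V_j)$ is $(\eps,\delta)$-dense whenever $i\le j$ and both sets are soft, and
\item $(V_i,V_j)$ is $\eps$-complete whenever $i<j$ and at least one of the sets is not soft.
\end{itemize}
This reflects a dichotomy used in \cite{FHW}: a set either contains a large, almost complete pair, or has many edges in both directions between any two large subsets.

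An \emph{ordered partition} of a digraph is a partition $X_1,\dots,X_m$ of its vertices, with empty parts allowed, such that no edge goes from $X_j$ to $X_i$ with $i<j$. We say that a class $\cG$ of graphs is \emph{good} if it is closed under taking subgraphs, and for all $m\ge1$ and $0<\delta\le1/2$ there is an $\eps\in(0,1]$ with the following property.
\begin{quote}
Let $H$ be an acyclic orientation of a graph in $\cG$ with an ordered partition $X_1,\dots,X_m$, and let $V_1,\dots,V_m$ be an $(\eps,\delta)$-frame whose sets have size at least $|H|/\eps$. Then there is an embedding of $H$ that maps each $X_j$ into $V_j$.
\end{quote}
Any single set that is not declared soft is a frame, so good classes are linearly unavoidable.

Recall that a \emph{path decomposition} of a graph is a sequence of vertex sets $B_1,\dots,B_r$, called bags, such that every edge lies in a bag and the bags containing any given vertex form a nonempty interval. The pathwidth is at most $k$ if the bags can be chosen to have size at most $k+1$. The \emph{separators} are the sets $A_t=B_t\cap B_{t+1}$, along with $A_0=A_r=\emptyset$. Let $\cP_k(\cG)$ be the class of graphs with a path decomposition in which $|A_t|\le k$ and $B_t\setminus(A_{t-1}\cup A_t)$ induces a graph in $\cG$ for every $t$. Let $\cB(\cG)$ be the class of graphs all of whose blocks are in $\cG$.

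\begin{thm}\label{thm:closure}
If $\cG$ is good, then so are $\cP_k(\cG)$ and $\cB(\cG)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The class $\cG_0$ consisting of the graph with no vertices is good. Repeating each bag twice shows that graphs of pathwidth at most $k$ belong to $\cP_{k+1}(\cG_0)$. So the underlying graph of $H$ is in the good class $\cB(\cP_{k+1}(\cG_0))$.
\end{proof}

The bags $A,V(G),A$ show that $G\in\cP_k(\cG)$ whenever $|A|\le k$ and $G-A\in\cG$. This justifies the remark about added vertices in the introduction.

The proof of Theorem \ref{thm:closure} starts with two standard lemmas.

\begin{lem}\label{lem:pair}
For every $\gamma\in(0,1)$ there is a $\rho(\gamma)\in(0,1)$ such that any disjoint nonempty sets $A,B$ have subsets $A',B'$ of relative size at least $\rho(\gamma)$ for which $(A',B')$ is $\gamma$-regular and $d(A',B')\ge d(A,B)$.
\end{lem}
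\begin{proof}
A witness to irregularity cuts $A\times B$ into at most four products. Multiply the relative size of each by the amount by which its density exceeds $d(A,B)$. These numbers add up to zero and one has absolute value at least $\gamma^3$, so one of them is at least $\gamma^3/3$. This product has relative size at least $\gamma^3/3$ and density at least $d(A,B)+\gamma^3/3$. We pass to it and repeat, which can happen at most $3/\gamma^3$ times.
\end{proof}

\begin{lem}\label{lem:split}
For all $L\ge1$ and $0<\gamma\le1/4$ there is a $c\in(0,1)$ such that every set $C$ of at least $1/c$ vertices has disjoint subsets $C^1,\dots,C^L$ of relative size at least $c$ with the following properties, for some $\beta\ge0$. For $a<b$, the pair $(C^a,C^b)$ is $(\gamma,1/4)$-dense and $d(C^b,C^a)\le\beta+\gamma$. Each pair $(C^a,C^a)$ is $(\gamma,\beta-\gamma)$-dense.
\end{lem}
\begin{proof}
Let $\eta=\gamma^2/5$ and $u=\lceil1/\eta\rceil$. By the regularity lemma for digraphs \cite{AS} and Tur\'an's theorem, $C$ contains any prescribed number of disjoint, pairwise $\eta$-regular sets of equal size at least $c|C|$, if $c$ is small enough. By Ramsey's theorem, we can choose $Z_1,\dots,Z_{Lu}$ among them so that all densities $d(Z_j,Z_i)$ with $i<j$ are within $\eta$ of some $\beta\in[0,1]$. Reversing the order if necessary, we have $\beta\le1/2$. Let $C^a=Z_{(a-1)u+1}\cup\dots\cup Z_{au}$. The bound on $d(C^b,C^a)$ is clear.

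Let $A\subs C^a$ and $B\subs C^b$ be disjoint and of relative size at least $\gamma$. All but a $3\eta/\gamma$ proportion of $A\times B$ is covered by products $(A\cap Z_i)\times(B\cap Z_j)$ with $i\ne j$ whose factors have size at least $\eta|Z_1|$. Each of them has density at least $\beta-2\eta$, and at least $1/2-2\eta$ if $a<b$. As $2\eta+3\eta/\gamma\le\gamma$, the lemma follows.
\end{proof}

A \emph{median ordering} of a tournament is an ordering with as many forward edges as possible. In such an ordering, a vertex sends edges to at least half of any interval that starts immediately after it, since otherwise we would gain by moving it past the interval. Similarly, it receives edges from at least half of any interval that ends immediately before it. This property was also the starting point in \cite{Powers,BMSW}. The idea of working in an interval that grows at both ends comes from the tree embeddings in \cite{HTh,AHL}.

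\begin{lem}\label{lem:chain}
For all $L\ge1$ and $0<\gamma\le1/40$ there is a $c>0$ such that the following holds. Let $R_0\subs\dots\subs R_q$ be nonempty intervals in a median ordering, where $R_i$ extends $R_{i-1}$ by $g_i\ge1/c$ vertices at each end, and let $\sigma_2,\dots,\sigma_q\in\{+,-\}$. Then for $1\le i\le q$ there are numbers $\alpha_i,\beta_i\ge0$, an initial or final segment $W_i$ of $R_i$ with $|W_i|>g_i$, and disjoint sets $C_i^1,\dots,C_i^L\subs W_i$ of relative size at least $c$, with these properties.
\begin{enumerate}[(a)]
\item For $a<b$, the pair $(C_i^a,C_i^b)$ is $(\gamma,1/10)$-dense and $d(C_i^b,C_i^a)\le\beta_i+\gamma$. Each pair $(C_i^a,C_i^a)$ is $(\gamma,\beta_i-\gamma)$-dense.
\item For $i\ge2$ and any $a,b$, let $(A,B)$ be $(C_{i-1}^a,C_i^b)$ if $\sigma_i=+$, and $(C_i^b,C_{i-1}^a)$ if $\sigma_i=-$. Then $A$ precedes $B$ in the ordering, $(A,B)$ is $(\gamma,1/10)$-dense, $d(B,A)\le\alpha_i+\gamma$, and $(B,A)$ is $(\gamma,\alpha_i-\gamma)$-dense.
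\end{enumerate}
\end{lem}
\begin{proof}
Let $c_0$ be the constant from Lemma \ref{lem:split}, and set $\gamma_1=\gamma c_0$, $\gamma_2=\gamma_1\rho(\gamma_1)/2$ and $c=c_0\rho(\gamma_1)\rho(\gamma_2)/10^4$. Call an interval $D$ an \emph{$i$-cell} if some initial or final segment $W$ of $R_i$ with $g_i<|W|\le200|D|$ contains $D$ and at least $10|D|$ vertices on each side of $D$. Every initial or final segment of length $\ell>g_i\ge10^4$ contains 80 disjoint $i$-cells of length $\lfloor\ell/100\rfloor$: take 100 consecutive intervals of this length and discard ten at each end.

\begin{claim}
If $B$ is a nonempty subset of an $(i-1)$-cell $D$, then there is an $i$-cell $D'$ after $D$ with $d(B,D')\ge1/4$, and an $i$-cell $D''$ before $D$ with $d(D'',B)\ge1/4$.
\end{claim}
\begin{proof}
The part $W$ of $R_i$ after $D$ has length $\ell\ge10|D|+g_i$. Every vertex of $D$ has at least $(\ell-|D|)/2\ge0.45\ell$ outneighbours in $W$. The 80 cells in $W$ miss at most $0.21\ell$ of its vertices, so they contain at least $0.24\ell$ of these outneighbours. Their total length is at most $0.8\ell$, and averaging gives $D'$. The other statement is symmetric.
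\end{proof}

Between sets with indices $i-1$ and $i$, we count edges towards the latter if $\sigma_i=+$, and towards the former otherwise. We will choose $i$-cells $D_i$ and subsets $B_i\subs D_i$, with $D_i$ after or before $D_{i-1}$ according to $\sigma_i$. Start with any 1-cell $B_1=D_1$, and suppose $B_i$ has been chosen for an odd $i<q$. The Claim gives a cell $D_{i+1}$ that has density at least $1/4$ with $B_i$. The set $B^*$ of its vertices that are incident to at least $|B_i|/8$ of these edges has relative size at least $1/8$. If $i+1=q$, let $B_q=B^*$. Otherwise, apply the Claim to $B^*$ to get $D_{i+2}$, and use Lemma \ref{lem:pair} to find $B_{i+1}\subs B^*$ and $B_{i+2}\subs D_{i+2}$ forming a $\gamma_2$-regular pair of density at least $1/4$.

For each odd $i<q$, the density between $B_i$ and $B_{i+1}$ is at least $1/8$. So Lemma \ref{lem:pair} gives $C_i\subs B_i$ and $C_{i+1}\subs B_{i+1}$ forming a $\gamma_1$-regular pair of density at least $1/8$. If $q$ is odd, let $C_q=B_q$. By the choice of $\gamma_2$, the sets $C_i,C_{i+1}$ form a $\gamma_1$-regular pair of density at least $1/8$ for even $i$ as well.

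Let $W_i$ be a segment showing that $D_i$ is an $i$-cell. Then $|C_i|\ge\rho(\gamma_1)\rho(\gamma_2)|W_i|/1600\ge c|W_i|/c_0\ge1/c_0$, so Lemma \ref{lem:split} gives subsets $C_i^a$ satisfying (a). Property (b) follows from $\gamma_1$-regularity, where $\alpha_i$ is the density between $C_{i-1}$ and $C_i$ in the direction opposite to $\sigma_i$.
\end{proof}

We call the resulting structure a \emph{chain}. Its $i$-th \emph{cluster} is $(C_i^1,\dots,C_i^L)$, and its $i$-th \emph{link} consists of the pairs $(A,B)$ in (b).

\paragraph{Choice of constants.}
Both halves of Theorem \ref{thm:closure} use the following setup. Given positive integers $m,y,L$, a number $\delta$ and a function $f:(0,1/2]\to(0,1]$, define
\[
\delta_1=\min\{\delta,1/10\},\qquad \eps_s=\delta_s^yf(\delta_s)/2,\qquad \delta_{s+1}=\eps_s^2/8\qquad(1\le s\le3m+1).
\]
Let $\gamma=\eps_{3m+1}^2/(10my)$, take $c\le1/(8L)$ as in Lemma \ref{lem:chain}, and put $K=\lceil1/(c\gamma)\rceil$. Finally, let $\eps$ be sufficiently small in terms of all these constants. Since $\gamma\le\eps_s$, we have the following.
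\begin{itemize}
\item[$(*)$] If the sets of an $(\eps_s,\delta_s)$-frame have size at least $n'/\gamma$, then any subsets of relative size at least $\delta_s^y/2$ form an $(f(\delta_s),\delta_s)$-frame with sets of size at least $n'/f(\delta_s)$.
\end{itemize}

An index $s\le3m+1$ \emph{suits} a cluster if the cluster is an $(\eps_s,\delta_s)$-frame. It suits a link if either all pairs $(A,B)$ of the link are $\eps_s$-complete, or all reversed pairs $(B,A)$ are $(\gamma,\delta_s)$-dense. We call the link \emph{pure} (for $s$) in the first case, and \emph{mixed} otherwise. If $\beta_i\le\eps_s^2/4$, then $s$ suits the $i$-th cluster with no soft sets, and if $\beta_i\ge2\delta_s$, it does so with all sets soft. Likewise, $s$ suits the $i$-th link unless $\alpha_i\in(\eps_s^2/4,2\delta_s)$. These intervals are disjoint, so \emph{each cluster and each link is suited by all but at most one index}.

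In a soft set $V$ of an $(\eps,\delta)$-frame, we use a \emph{trivial chain} instead. Take $2L$ disjoint subsets of relative size at least $c$, which can be found inside any prescribed half of $V$, and use them as the sets $C_i^a$, depending only on $a$ and the parity of $i$. Any two of them, equal or not, form a $(\gamma,\delta)$-dense pair. Hence every $s$ suits every link and every cluster, and we always regard these sets as soft.

\section{Path decompositions}\label{sec:path}

We need two more tools. The first is a theorem of Alon \cite{Alon}.

\begin{lem}\label{lem:alon}
Consider a finite family of nonempty sets, each a union of at most $m$ closed intervals on the line. If no $\nu+1$ of them are pairwise disjoint, then some set of at most $2m^2\nu$ points meets them all.
\end{lem}

The second is a simple form of the maximal inequality for rectangles. It allows us to run several chains at once while keeping away from the backward edges of a frame.

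\begin{lem}\label{lem:max}
Let $V_1,\dots,V_m$ be ordered sets of size at least $4N$, each identified with an interval of integers, and let $\theta>0$. For $j<l$, let $E_{jl}\subs V_j\times V_l$ have density at most $\theta^2/(256m^2)$. Then there are $a_j$ with $[a_j-N,a_j+N]\subs V_j$, and at least $N/2$ integers $0\le\tau<N$ with the following property. Whenever $j<l$, the interval $I\subs V_j$ contains one of $a_j\pm\tau$, and the interval $J\subs V_l$ contains one of $a_l\pm\tau$, the density of $E_{jl}$ in $I\times J$ is at most $\theta$.
\end{lem}
\begin{proof}
The intervals in which a set $Z$ has density at least $\theta/2$ cover at most $4|Z|/\theta$ points, because a minimal subfamily with the same union covers no point three times. Enlarge $E_{jl}$ in this way in every row to get $E'_{jl}$, and then enlarge $E'_{jl}$ in every column to get $E''_{jl}$. The density of $E''_{jl}$ is at most $1/(16m^2)$. If $E_{jl}$ has density more than $\theta$ in $I\times J$, then at least a $\theta/2$ proportion of the rows of $I\times J$ lie in $E'_{jl}$, and so $I\times J\subs E''_{jl}$.

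Choose the $a_j$ independently and uniformly among the allowed values, which make up at least half of $V_j$. For fixed $\tau$, each of the at most $2m^2$ points $(a_j\pm\tau,a_l\pm\tau)$ lies in $E''_{jl}$ with probability at most $1/(4m^2)$. Thus the expected number of suitable $\tau$ is at least $N/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure} for $\cP_k(\cG)$]
Let $H$ be an acyclic digraph on $n\ge1$ vertices with an ordered partition $X_1,\dots,X_m$, and with bags $B_t$ and separators $A_t$ as in the definition of $\cP_k(\cG)$. The \emph{weight} of $A_t$ is $\sum_j|A_t\cap X_j|^2\le k^2$. We prove by induction on $p$, for all $m$ and $\delta$ simultaneously, that the required $\eps$ exists if we only consider instances with all weights at most $p$.

If $p=0$, then the bags are disjoint and induce graphs in $\cG$. We embed them one by one into the unused vertices, which always make up at least half of each set of the frame. So we can take $\eps$ to be half of its value for $\cG$.

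Now let $p\ge1$. Place the vertices of $H$ on the real line so that all edges point to the right and $X_1,\dots,X_m$ appear in this order. The \emph{hull} of $A_t$ is the union of the convex hulls of the $m$ sets $A_t\cap X_j$.

\begin{claim}
There are indices $0=t_1<\dots<t_q=r$ such that the sets $S_i=A_{t_i}$ are nonempty for $1<i<q$, and the following holds for $2\le i\le q$. The hulls of $S_{i-1}$ and $S_i$ are disjoint, and some set $P_i\subs\bigcup_{t_{i-1}<t<t_i}A_t$ of size at most $36m^3$ meets the hull of every nonempty $A_t$ with $t_{i-1}<t<t_i$.
\end{claim}
\begin{proof}
Let $M=9m$. Go through the nonempty separators in order and divide them into runs, ending a run as soon as it has $M$ members with pairwise disjoint hulls. Fix such a family of $M$ hulls in each completed run. The last run may be incomplete, but no run has more than $M$ pairwise disjoint hulls.

Consider the families of two consecutive completed runs. If two hulls meet, then one contains the left endpoint of an interval of the other. There are at most $2mM$ left endpoints, and each lies in at most one hull of the other family, so at most $2mM$ pairs of hulls meet. Call a hull \emph{light} if it meets fewer than $M/2$ hulls of the next family, or if it is in the last family. At most $4m<M/2$ hulls of any family are not light. Hence we can successively pick a light hull from each family, disjoint from the one picked before. This defines $S_2,\dots,S_{q-1}$.

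The nonempty separators between $S_{i-1}$ and $S_i$ belong to at most two runs, so by Lemma \ref{lem:alon} their hulls are pierced by at most $4m^2M=36m^3$ points. To obtain $P_i$, move each point to the first right endpoint of an interval containing it.
\end{proof}

For $2\le i\le q$, let $H_i$ be the subgraph induced by the bags $B_t$ with $t_{i-1}<t\le t_i$. Put $n_i=|H_i|$, and $n_i=0$ for other values of $i$. Every edge lies in some $H_i$. Consecutive sets $S_i$ are disjoint, and hence so are any two of them. It follows that $H_i$ meets $H_{i+1}$ in $S_i$ and meets no later segment, so $\sum n_i\le2n$ and $q\le n+2$.

Let $Y_i=S_{i-1}\cup S_i\cup P_i$, a set of size at most $y=2k+36m^3$. Its vertices are the \emph{pins} of $H_i$. They cut the sets $X_j\cap V(H_i-Y_i)$ into a total of at most $m+y$ nonempty intervals, which we call \emph{gaps}. The pins and gaps are the \emph{pieces} of $H_i$. They are ordered from left to right, and at most $2y+1$ of them lie in each $X_j$.

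The gaps form an ordered partition of $H_i-Y_i$, and the bags $B_t\setminus Y_i$ with $t_{i-1}<t\le t_i$ show that its underlying graph is in $\cP_k(\cG)$. All weights here are at most $p-1$. Indeed, each nonempty $A_t$ with $t_{i-1}<t<t_i$ either contains a pin, or has two vertices in the same $X_j$ that are separated by a pin. Let $f(\delta')$ be a value of $\eps$ given by the induction hypothesis for density $\delta'$ and any number of parts up to $m+y$. Put $L=(k+1)(2y+2)$, and choose the remaining constants as in Section \ref{sec:chains}. Let $V_1,\dots,V_m$ be an $(\eps,\delta)$-frame with sets of size at least $n/\eps$.

\medskip
We first construct a chain in each $V_j$. Give each $V_j$ a median ordering of the tournament it induces. For $j<l$, let $E_{jl}$ be empty if $V_j$ and $V_l$ are both soft, and otherwise let it consist of the pairs directed from $V_l$ to $V_j$. Apply Lemma \ref{lem:max} with $\theta=(c\gamma)^2/2$ and $N=20Kn$. Among the integers it provides, we can choose $\tau_0<\dots<\tau_q$ with
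\[
g_i:=\tau_i-\tau_{i-1}\ge K(n_{i-1}+n_i+n_{i+1}+1),
\]
because the right-hand sides add up to at most $9Kn$. Let $\sigma_{i,j}=+$ if every vertex of $S_{i-1}\cap X_j$ precedes every vertex of $S_i\cap X_j$. Otherwise the reverse holds by the Claim, and we let $\sigma_{i,j}=-$. If $V_j$ is not soft, apply Lemma \ref{lem:chain} with these signs to the intervals $R_{i,j}=[a_j-\tau_i,a_j+\tau_i]$, obtaining segments $W_{i,j}$ and clusters $C_{i,j}=(C_{i,j}^1,\dots,C_{i,j}^L)$. If $V_j$ is soft, take a trivial chain and put $W_{i,j}=V_j$.

Each $W_{i,j}$ contains one of $a_j\pm\tau_i$ and one of $a_j\pm\tau_{i-1}$. So if $j<l$ and $|i-i'|\le1$, then $E_{jl}$ has density at most $\theta$ in $W_{i,j}\times W_{i',l}$. Therefore, for all $a,b$,
\begin{equation}\label{eq:cross}
(C_{i,j}^a,C_{i',l}^b)\text{ is $(\gamma,\delta)$-dense if $V_j,V_l$ are both soft, and $\gamma$-complete otherwise.}
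\end{equation}

\medskip
Next, we assign a set $U_z$ from these clusters to each piece $z$. The $b$-th vertex of $S_i\cap X_j$ receives $C_{i,j}^{b(2y+2)}$. Now fix $i\ge2$, and choose an index $s=s(i)$ that suits the clusters $C_{i-1,j},C_{i,j}$ and the link between them for every $j$. This excludes at most $3m$ indices. The other pieces of $H_i$ in $X_j$ are distributed as follows.
\begin{itemize}
\item If the link is mixed, they all go to $C_{i,j}$.
\item If the link is pure and $\sigma_{i,j}=+$, those that precede some vertex of $S_{i-1}\cap X_j$ go to $C_{i-1,j}$, and the rest go to $C_{i,j}$.
\item If the link is pure and $\sigma_{i,j}=-$, those that follow some vertex of $S_{i-1}\cap X_j$ go to $C_{i-1,j}$, and the rest go to $C_{i,j}$.
\end{itemize}
Within a cluster, we give the pieces of $H_i$ sets with strictly increasing superscripts. This is possible because at least $2y+1$ superscripts are free before, between and after the reserved ones.

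If $z$ precedes $z'$ in $H_i$, then $U_z$ and $U_{z'}$ are disjoint and $(U_z,U_{z'})$ is $(\gamma,\delta_s)$-dense. Indeed, this holds within a cluster, a pure link is only used in its own direction, a mixed link is dense in both directions, and \eqref{eq:cross} covers different chains. Moreover, the sets assigned to the gaps of $H_i$ form an $(\eps_s,\delta_s)$-frame, with the same soft sets as in their clusters. This follows from \eqref{eq:cross} and the choice of $s$, as two gaps only use different clusters of the same chain if the link is pure.

\medskip
We embed $H$ in stages $2,\dots,q$, mapping each piece $z$ into $U_z$. At stage $i$ we embed the remaining pins of $H_i$ one at a time, and then all of its gaps.

\begin{claim}
Until the end of stage $i+1$, at most $\gamma|C_{i,j}^a|$ vertices of each set $C_{i,j}^a$ are used.
\end{claim}
\begin{proof}
It is enough to show that at most $|W_{i,j}|/K$ vertices of $W_{i,j}$ are used. This is clear if $V_j$ is soft. Otherwise, let $h\le i-1$ be the smallest index such that $R_{h,j}$ meets $W_{i,j}$. Stage $i'$ uses at most $n_{i'}$ vertices of $V_j$, all in $R_{i',j}$, so the number of used vertices in $W_{i,j}$ is at most
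\[
n_h+\dots+n_{i+1}\le(g_{h+1}+\dots+g_i)/K\le|W_{i,j}|/K.\qedhere
\]
\end{proof}

For each piece $z$ not yet embedded, we maintain a set of candidates, initially $U_z$. Suppose a pin $x$ is mapped to $v$, and $z$ is a piece of a segment $H_i$ containing $x$. Then we keep only those candidates for $z$ that are outneighbours of $v$ if $x$ precedes $z$, and inneighbours otherwise. We choose $v$ so that at least a $\delta_{s(i)}$ proportion of the candidates survives. (If $x$ and $z$ share two segments, use either.)

Under this rule, each set of candidates always has relative size at least $\delta_{3m+1}^{2y}>7my\gamma$. When we come to embed $x$, each of the at most $2m(2y+1)$ relevant pieces rules out at most $\gamma|U_x|$ vertices of $U_x$, and at most $\gamma|U_x|$ further vertices are already used. So a valid candidate $v$ exists.

Once the pins of $H_i$ are embedded, the unused candidates for each gap $z$ of $H_i$ have relative size at least $\delta_s^y-\gamma\ge\delta_s^y/2$ in $U_z$, where $s=s(i)$. Also, $|U_z|\ge cKn_i\ge n_i/\gamma$. By $(*)$ and the induction hypothesis, we can embed $H_i-Y_i$ with every gap mapped into its unused candidates. This completes stage $i$, and the last stage yields a copy of $H$.
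\end{proof}

\section{Blocks}\label{sec:blocks}

Every vertex of a block may be a cut vertex, so we can no longer treat the vertices of attachment as pins. Instead, we find sets in which almost every vertex can serve as the start of a new block.

\begin{proof}[Proof of Theorem \ref{thm:closure} for $\cB(\cG)$]
Fix $m$ and $\delta$. Let $f(\delta')$ be a value of $\eps$ that works for $\cG$ with $m+1$ parts and density $\delta'$, and choose the constants as in Section \ref{sec:chains} with $y=1$ and $L=4$. Let $H$ be an acyclic orientation of an $n$-vertex graph in $\cB(\cG)$, where $n\ge1$, with an ordered partition $X_1,\dots,X_m$. Fix a topological ordering in which the parts appear in this order. Let $V_1,\dots,V_m$ be an $(\eps,\delta)$-frame with sets of size at least $n/\eps$.

Choose a root in each component of $H$. The \emph{top} of a block is its vertex closest to the root. Every vertex other than a root lies in exactly one block of which it is not the top, so we can define heights recursively, starting with height 0 for the roots. Suppose a block has top $x\in X_j$ of height $h$. Its vertices in $X_j$ before $x$ get height $h-1$, those in $X_j$ after $x$ get height $h+1$, and those outside $X_j$ get height 0. Let $n_h$ be the sum of the orders of the blocks whose top has height $h-1$ or $h+1$. Then $\sum n_h\le4n$.

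For each $j$, let $V_j'$ be obtained from $V_j$ by deleting every vertex that has more than $\eps|V_l|$ backward edges to or from some other set $V_l$, where $V_j$ and $V_l$ are not both soft. We have $|V_j'|\ge(1-m\eps)|V_j|\ge|V_j|/2$. In each $V_j'$ we take a chain with clusters $C_{i,j}$ indexed by $-n-4\le i\le n$. If $V_j$ is soft, this is a trivial chain. Otherwise we apply Lemma \ref{lem:chain} to a median ordering of $V_j'$, with all signs $+$ and
\[
g_{-1}=\lceil|V_j|/8\rceil,\qquad g_i=K(n_{i+1}+\dots+n_{i+4}+1)\quad\text{for }i\ne-1.
\]
There is room for these intervals since $\eps$ is small. The sets of this chain are pairwise disjoint by Lemma \ref{lem:chain}(b).

We give $C_{i,j}^a$ height $i+a$, treating sets with different indices as different even in a trivial chain. Every set of height $h$ has size at least $n_h/\gamma$. The set $E_j=C_{-1,j}^1$ has height 0 and size at least $c|V_j|/8\ge n/\gamma$. Let $U$ be any set of the chain in $V_j'$, and let $l\ne j$. If $V_j$ and $V_l$ are both soft, then $U$ and $E_l$, taken in the order of the frame, form a $(\gamma,\delta)$-dense pair. Otherwise they form a $\gamma$-complete pair, because the backward density is at most $8\eps/c$.

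For each set $U=C_{i,j}^a$ of height $h$ with $|h|<n$, we now define sets $U^-$ and $U^+$ of heights $h-1$ and $h+1$. Let $i'=i+1$ if $a\ge3$, and $i'=i-1$ if $a\le2$. Choose $s$ to suit $C_{i,j}$, $C_{i',j}$, the link between them, and the clusters $C_{-1,l}$ with $l\ne j$. This excludes at most $m+2\le3m$ indices. Depending on the link, let $(U^-,U^+)$ be given by the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
 &\text{pure}&\text{mixed}\\ \hline
a\ge3&(C_{i,j}^{a-1},\,C_{i+1,j}^{a})&(C_{i+1,j}^{a-2},\,C_{i+1,j}^{a})\\
a\le2&(C_{i-1,j}^{a},\,C_{i,j}^{a+1})&(C_{i-1,j}^{a},\,C_{i-1,j}^{a+2})
\end{array}
\]
In each case $(U^-,U)$ and $(U,U^+)$ are $(\gamma,\delta_s)$-dense. The pair $(U^-,U^+)$ either belongs to a pure link or lies in a single cluster in increasing order, so
\begin{equation}\label{eq:frame}
E_1,\dots,E_{j-1},U^-,U^+,E_{j+1},\dots,E_m
\end{equation}
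is an $(\eps_s,\delta_s)$-frame. Call $v\in U$ \emph{typical} in $U$ if it receives edges from at least a $\delta_s$ proportion of each of the first $j$ sets in \eqref{eq:frame}, and sends edges to at least a $\delta_s$ proportion of each of the others. At most $(m+1)\gamma|U|$ vertices of $U$ are not typical. In sets of height $h$ with $|h|\ge n$, we call every vertex typical.

We embed $H$ block by block, moving away from the roots, so that each vertex of $X_j$ of height $h$ is mapped to a typical vertex of a set of height $h$ in $V_j'$. The roots in $X_j$ are mapped to distinct typical vertices of $E_j$. Suppose the top $x\in X_j$ of a block $Q$ has been mapped to a typical $v\in U$. Splitting $X_j$ at $x$ gives an ordered partition of $Q-x$ into $m+1$ parts, and we will map these into the sets of \eqref{eq:frame}, which have the correct heights.

Under this rule, at most a $\gamma$ proportion of any set is ever used. Indeed, the sets $E_l$ and the sets of trivial chains have size at least $n/\gamma$, and any other set of height $h$ receives at most $n_h$ vertices. In each set of \eqref{eq:frame}, keep the vertices that are unused, typical, and joined to $v$ in the required direction. They have relative size at least $\delta_s-(m+2)\gamma\ge\delta_s/2$. All sets in \eqref{eq:frame} have size at least $|Q|/\gamma$, so by $(*)$ we can embed $Q-x$ into the remaining vertices. Continuing in this way, we embed all of $H$.
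\end{proof}

\section{Superlinear examples}\label{sec:lower}

As in \cite{FHW}, the host tournament is a lexicographic power.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $T$ have vertex set $\mathbb Z_3^h$, with an edge from $x$ to $y$ if $y_i=x_i+1$ at the first coordinate where they differ. Write $\lambda(x,y)\le h-1$ for the length of the common prefix of distinct vertices $x,y$.

\begin{claim}
If $xz$, $zy$ and $xy$ are edges of $T$, then $\lambda(x,z)$ and $\lambda(z,y)$ are both at least $\lambda(x,y)$, and one of them is larger.
\end{claim}
\begin{proof}
Let $i$ be the first coordinate where the three vertices do not all agree. The values $x_i,y_i,z_i$ are not all distinct, as the triangle is not cyclic. We also cannot have $x_i=y_i$, for then $z$ would be joined to $x$ and $y$ in the same direction. So $x_i\ne y_i$, and $z_i$ equals one of them.
\end{proof}

For the first digraph, start with a single edge and perform $h$ rounds. In each round, for every edge $xy$ created in the previous round (initially the starting edge), add a new vertex $z$ and the edges $xz,zy$. The result is acyclic and outerplanar, and has $2^h+1$ vertices. By the Claim, in any copy in $T$ some edge created in round $i$ has $\lambda\ge i$. This is impossible for $i=h$.

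For the second, order the vertices of $F\boxtimes K_3$ recursively. If the triple replacing a node of $F$ is $x<z<y$, put the triple of one child between $x$ and $z$, and that of the other child between $z$ and $y$. Direct all edges forward, and consider a copy in $T$. We show that some triple on the $i$-th level of $F$ has $\lambda(x,z)\ge i$ or $\lambda(z,y)\ge i$. For the root, where $i=1$, this follows from the Claim. Given such a pair on level $i<h$, the Claim shows that all three vertices of the child placed between them share their first $i$ coordinates. Applying the Claim to this child gives the statement for level $i+1$. Again we reach a contradiction at $i=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minor}]
Both ``only if'' statements follow from Theorem \ref{thm:lower}, since $3^h/2^h$ is unbounded and every acyclic orientation of $F\boxtimes K_3$ extends to one of $F\boxtimes K_t$.

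Robertson and Seymour \cite{RS} proved that graphs excluding a fixed forest as a minor have bounded pathwidth. If $G$ has pathwidth at most $k$, then $G\boxtimes K_t$ has pathwidth less than $t(k+1)$, so Theorem \ref{thm:main} gives (a). Dang and Thomas \cite{DT} and Huynh, Joret, Micek and Wood \cite{HJMW} proved that 2-connected graphs excluding a fixed apex-forest and a fixed outerplanar graph as minors have bounded pathwidth. With Theorem \ref{thm:main}, this gives (b).
\end{proof}

\end{document}
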